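\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\Z{\mathbf{Z}}
\newcommand\N{\mathbf{N}}
\newcommand\Q{\mathbf{Q}}
\newcommand\R{\mathbf{R}}
\newcommand\E{\mathbf{E}}
\newcommand\tw{\operatorname{tw}}
\numberwithin{equation}{section}

\begin{document}

\title{Monochromatic sums on polynomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a polynomial curve of degree $d$ in $\Z^m$. Every $k$-colouring of $\Z^m$ has distinct points $x,y$ of the same colour with $x+y=2P(z)$, for some $z$ bounded in terms of $d$ and $k$. The best such bound is a tower in $k$ of height $d$ or $d+1$, even when $m=1$.
\end{abstract}
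\maketitle

\section{Introduction}

This paper is about the equation $x+y=P(z)$, in which $x$ and $y$ are to be distinct and of one colour, while the colour of $z$ is unrestricted. Let $P$ be a non-constant integer polynomial with positive leading coefficient which takes an even value. Erd\H{o}s, S\'ark\"ozy and S\'os \cite[Problem 2]{ess} asked whether the equation is soluble in every finite colouring of $\N$, and Khalfalah and Szemer\'edi \cite{ks} proved that it is. Bergelson, Pan and Rodr\'iguez Mart\'in \cite{bpr} recently gave a new proof, and extended the theorem to Hardy field functions of polynomial growth.

Two questions remain. Does the theorem hold for polynomial curves in $\Z^m$? Can $z$ be bounded in terms of the degree and the number of colours alone? For differences the corresponding facts are known. By a theorem of Lyall and Magyar \cite{lm}, every $k$-colouring of $\Z^d$ has a monochromatic pair with $x-y=(z,\dots,z^d)$ and $0<|z|\leq\exp(k^{O_d(1)})$. For sums, as far as we know, both questions were open already in degree two. We answer both affirmatively, and show that the bounds are of an entirely different size.

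Let $R(d,k)$ be the least $N$ with the following property. For every $m$, every non-constant $P\in\Z[z]^m$ of degree at most $d$ and every $k$-colouring of $\Z^m$, there are distinct $x,y$ of the same colour and $z\in\{1,\dots,N\}$ with $x+y=2P(z)$. Put $\tw_1(t)=t$ and $\tw_{j+1}(t)=2^{\tw_j(t)}$.

\begin{theorem}\label{main}
Let $d\geq 2$. Then $R(d,k)$ is finite for every $k$. There are $c,C>0$, depending only on $d$, such that for all large $k$
\[ \tw_d(ck)\leq R(d,k)\leq \tw_{d+1}(k^C). \]
The lower bound holds even if only $m=1$ is allowed.
\end{theorem}

\begin{corollary}\label{qual}
Let $P\in\Z[z]^m$ be non-constant. Every finite colouring of $\Z^m$ has distinct $x,y$ of the same colour with $x+y\in P(\N)$ if and only if $P$ takes a value in $2\Z^m$.
\end{corollary}

The colouring by residues modulo $2$ shows that the condition is necessary. If it holds then $P(z_0)\in2\Z^m$ for some $z_0\in\{0,1\}$, and Theorem \ref{main} applies to $\frac12P(z_0+2z)$.

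The lower bound is proved in Section \ref{sec2}, and the rest of the paper is devoted to the upper bound. Both concern the moment curve $\gamma(z)=(z,\dots,z^d)$, and both come from the following picture. Take points $s_1,s_2,\dots$ converging rapidly to $u$. The alternating sum
\[ \gamma(u)+2\big(\gamma(s_1)-\gamma(u)\big)-2\big(\gamma(s_2)-\gamma(u)\big)+\cdots \]
and the corresponding sum for $s_2,s_3,\dots$ add up to $2\gamma(s_1)$. Having $d$ coordinates, such a sum remembers the sizes of the first $d-1$ differences $s_i-u$ and forgets the rest. Our problem therefore resembles that of colouring the shift graph, in which $(i_1,\dots,i_{d-1})$ is joined to $(i_2,\dots,i_d)$. Section \ref{sec2} makes precise what is remembered, and Section \ref{sec5} what is forgotten. The second of these yields only approximate solutions, which are made exact in Section \ref{sec4} using the tools collected in Section \ref{sec3}. The pieces are put together in Section \ref{sec6}. We have not been able to decide whether the true height is $d$ or $d+1$.

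We remark that the proof in \cite{bpr} passes through a density theorem: there is a progression, depending on $P$ and $\delta$, in which every set of relative density exceeding $\delta$ contains a solution. This has no analogue for the parabola. By convexity the set $\{x_2>x_1^2\}$ contains no solution to $x+y=2(z,z^2)$, although it fills about two thirds of $[N]\times[N^2]$ in any fixed residue class. The largest earlier lower bound that we know for a comparable problem is the doubly exponential one for $x-y=z^2$ with all three variables coloured; see \cite{sanders}.

Our colouring also bears on the main problem of \cite{ess}. It is shown there that, in any $k$-colouring, only $O(X^{1-2^{-k-1}})$ even numbers up to $X$ fail to be the sum of two distinct numbers of the same colour. The examples in that paper miss only logarithmically many. One can miss a power of $X$ if $k$ is allowed to grow like any fixed iterate of the logarithm.

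\begin{theorem}\label{missed}
Let $d\geq2$ and let $X$ be large. There is a colouring of $\N$ with $O_d(\log^{(d-1)}X)$ colours in which $\gg_d X^{2/(d(d+1))}$ even numbers up to $X$ are not the sum of two distinct numbers of the same colour.
\end{theorem}

\emph{Notation.} The integer $d\geq2$ is fixed, and all constants may depend on it. We write $[N]=\{1,\dots,N\}$ and $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to $\Z$. Averages are denoted by $\E$. The function $\log^{(j)}$ is the $j$th iterate of $\max(1,\log_2t)$, so that $\log^{(0)}t=t$. Finally, $\Z_p$ is the ring of $p$-adic integers.

\section{A colouring with few colours}\label{sec2}

Fix a prime $p>d$, necessarily odd, and let $v$ be the $p$-adic valuation. Given $n\geq1$, let $\Gamma$ be the graph on $\Z_p^d$ in which distinct $x,y$ are adjacent if $x+y=2\gamma(s)$ for some $s\in[p^n]$. We call $s$ the \emph{centre} of the edge.

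\begin{proposition}\label{padic}
The chromatic number of $\Gamma$ is $O(\log^{(d-2)}n)$.
\end{proposition}

Regard $x\in\Z_p^d$ as the linear functional on polynomials of degree at most $d$ over $\Q_p$ given by $x(1)=1$ and $x(t^j)=x_j$. An edge with centre $s$ then satisfies
\begin{equation}\label{edge}
x(f)+y(f)=2f(s).
\end{equation}
A \emph{disc of depth} $l$, where $0\leq l\leq n$, is a set $D=a+p^l\Z_p$ with $a\in\Z_p$. If $l<n$, its \emph{children} are the $p$ discs of depth $l+1$ inside it. Let $\mathcal O_D$ be the $\Z_p$-span of the polynomials $((t-a)/p^l)^j$, $0\leq j\leq d$. This does not depend on the choice of $a\in D$. We say that $D$ \emph{carries} $x$ if $x(\mathcal O_D)\subset\Z_p$. In that case $x_1\in D$, and every disc containing $D$ also carries $x$. Let $D(x)$ be the smallest disc carrying $x$, and let $\ell(x)$ be its depth.

Put $V(x)=x((t-x_1)^2)=x_2-x_1^2$, so that $v(V(x))\geq2\ell(x)$. For an edge with centre $s$ we have
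\begin{equation}\label{var}
V(x)+V(y)=-2(x_1-s)^2=-2(y_1-s)^2.
\end{equation}
If $\ell(x)\leq\ell(y)$, it follows that $s\in D(x)$ and $D(y)\subset D(x)$. We call the edge \emph{level} if $\ell(x)=\ell(y)$. Otherwise we write $x\to y$, and we call a vertex \emph{active} if some arrow leaves it.

Suppose that $x\to y$. The child of $D(x)$ containing $D(y)$ does not contain $s$, for otherwise it would carry $x$ by \eqref{edge}. Hence $v(y_1-s)=\ell(x)$, and \eqref{var} shows that
\begin{equation}\label{active}
v(V(x))=2\ell(x)\qquad\text{for every active }x.
\end{equation}

\begin{lemma}\label{level}
The graph of level edges has chromatic number $O(1)$.
\end{lemma}
\begin{proof}
The two ends of a level edge have the same disc $D=a+p^l\Z_p$, so we may treat each $D$ separately. If $l=n$ then $D$ contains only one possible centre, and the edges form a matching. If $l<n$, colour $x$ by the residues modulo $p^d$ of the numbers $x(((t-a)/p^l)^j)$, $j\in[d]$. On a monochromatic edge, \eqref{edge} gives $x(f)\equiv f(s)\pmod{p^d}$ for all $f\in\mathcal O_D$. Taking $f=((t-s)/p^l)^j$, we find that $s+p^{l+1}\Z_p$ carries $x$, which is impossible.
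\end{proof}

The next lemma is the main point of the construction.

\begin{lemma}\label{rigid}
Let $0\leq j\leq d-2$, and fix a vertex $x^{(0)}$. As $x^{(0)}\to\dots\to x^{(j)}$ ranges over all paths of active vertices, $D(x^{(j)})$ takes at most $p^{2j}$ values.
\end{lemma}
\begin{proof}
Let $s_i$ be the centre of $x^{(i)}\to x^{(i+1)}$. For each $i<j$, record the two $p$-adic digits which say which children of $D(x^{(i)})$ contain $s_i$ and $D(x^{(i+1)})$. We show by induction on $j$ that these $2j$ digits determine $D(x^{(j)})$. The case $j=0$ is trivial.

Take two paths with the same record, with centres $s_i,s_i'$ and final vertices $y,y'$. By induction their $i$th discs agree for $i<j$. Call the depths of these discs $l_0<\dots<l_{j-1}=l$. Repeated use of \eqref{edge} shows that
\begin{equation}\label{agree}
y(f)=y'(f)\quad\text{if $\deg f\leq d$ and $f(s_i)=f(s_i')$ for all $i<j$.}
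\end{equation}
Put $T=t-y_1$, $\sigma_i=s_i-y_1$ and $\sigma_i'=s_i'-y_1$. Then $v(\sigma_i)=l_i$ and $v(\sigma_i-\sigma_i')>l_i$.

For $r\in\{1,2\}$ we look for a polynomial
\[ f_r=\sum_{h=0}^jc_hT^{r+h},\qquad c_0=1, \]
to which \eqref{agree} applies. It is enough that $\sum_hc_hA_{ih}=0$ for all $i<j$, where
\[ A_{ih}=\sum_{g=0}^{r+h-1}\sigma_i^g(\sigma_i')^{r+h-1-g}. \]
Since $\sigma_i'/\sigma_i\equiv1\pmod p$ and $1\leq r+h\leq d<p$, we have $v(A_{ih})=(r+h-1)l_i$. The $l_i$ are distinct. By the rearrangement inequality, the expansion of any $j\times j$ minor of $(A_{ih})$ therefore has a unique term of least valuation, namely the one pairing larger $h$ with smaller $l_i$. In particular the minors are non-zero. Omitting column $h$ instead of column $0$ lowers the valuation by $l_{j-h}+\dots+l_{j-1}$. Cramer's rule now gives a solution with $v(c_h)\geq-hl$.

Let $\mu=\min(\ell(y),\ell(y'),v(y_1'-y_1))$. The disc $y_1+p^\mu\Z_p$ carries both $y$ and $y'$, and $\mu>l$ because the records agree. For $h\geq1$, both $c_hy(T^{r+h})$ and $c_hy'(T^{r+h})$ have valuation at least $(r+h)\mu-hl>r\mu$. Thus \eqref{agree} gives
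\[ v\big(y(T^r)-y'(T^r)\big)>r\mu\qquad(r=1,2). \]
The case $r=1$ says that $v(y_1'-y_1)>\mu$, whence $\mu=\min(\ell(y),\ell(y'))$. The case $r=2$ then shows that
\[ V(y)-V(y')=y(T^2)-y'(T^2)+(y_1'-y_1)^2 \]
has valuation greater than $2\mu$. By \eqref{active} this forces $\ell(y)=\ell(y')=\mu$, and so $D(y)=D(y')$.
\end{proof}

We exploit this using Linial's form \cite{linial} of the colour reduction of Cole and Vishkin \cite{cv}. It rests on the cover-free families studied in \cite{eff}.

\begin{lemma}\label{reduce}
Let $j\geq1$. Suppose that a directed graph has a proper $K$-colouring in which at most $B$ colours can be reached from any vertex in at most $j$ steps. Then it has a proper colouring with $O_B(\log^{(1)}K)$ colours in which at most $B2^B$ colours can be reached from any vertex in at most $j-1$ steps.
\end{lemma}
\begin{proof}
Let $F_1,\dots,F_K$ be independent, uniformly random subsets of $[S]$. The probability that one of them is covered by at most $B$ others is at most $K^{B+1}(1-2^{-B-1})^S$. So for some $S=O_B(\log^{(1)}K)$ there is a choice for which this does not happen. If $\phi$ is the given colouring, recolour $x$ with the least element of
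\[ F_{\phi(x)}\setminus\bigcup_{x\to y}F_{\phi(y)}. \]
This colouring is proper. The new colour of $x$ depends only on $\phi(x)$ and the set $\{\phi(y):x\to y\}$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{padic}]
The depth $\ell$ is a proper $n$-colouring of the directed graph on the active vertices. By Lemma \ref{rigid}, only $O(1)$ colours can be reached from any vertex in at most $d-2$ steps. Apply Lemma \ref{reduce} $d-2$ times. Give all inactive vertices one further colour, noting that no arrow joins two of them. Finally, take the product with the colouring of Lemma \ref{level}.
\end{proof}

It remains to move the colouring to $\Z$.

\begin{proposition}\label{integers}
Let $N\geq2$, put $B_j=\prod_{1\leq i<j}(4N^i)$, and let $P(z)=\sum_{j=1}^dB_jz^j$. There is a colouring of $\Z$ with $O(\log^{(d-1)}N)$ colours in which no two distinct integers of the same colour have sum $2P(z)$ with $z\in[N]$.
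\end{proposition}
\begin{proof}
Take $n=\lceil\log_pN\rceil$ in Proposition \ref{padic}. Write each integer uniquely as $\sum_jx_jB_j$, with $0\leq x_j<4N^j$ for $j<d$ and $x_d\in\Z$. For $1\leq j<d$, let $\kappa_j=1$ if $x_j>2N^j$ and $\kappa_j=0$ otherwise. Put $\kappa_0=\kappa_d=0$ and $b_j=4N^j\kappa_j-\kappa_{j-1}$. Colour the integer by $\kappa$ together with the colour of $x-b/2\in\Z_p^d$.

Suppose that two distinct integers of the same colour, with digits $x$ and $x'$, have sum $2P(z)$. The digits of the sum are $2z^j$. If there is no carry out of place $j<d$, then $x_j,x_j'\leq2N^j$. If there is one, then $x_j+x_j'>4N^j$. In either case the carry equals the common value of $\kappa_j$. Hence $x+x'=2\gamma(z)+b$, and so $x-b/2$ and $x'-b/2$ are adjacent in $\Gamma$, a contradiction.
\end{proof}

Taking $N=\lfloor\tw_d(ck)\rfloor$ gives the lower bound in Theorem \ref{main}. The $N$ even numbers $2P(z)$ are distinct and $O(N^{d(d+1)/2})$, so Theorem \ref{missed} follows too.

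\section{Some standard tools}\label{sec3}

We need Weyl's inequality in a form which controls all the coefficients of a polynomial and loses no factor depending on the length of the sum. The following is a consequence of \cite[Proposition 4.3]{gt}. That result is stated in the binomial basis, and one passes to monomials by multiplying $r$ by $d!$.

\begin{proposition}\label{weyl}
There is a constant $C_0$ with the following property. Let $0<\delta<1/2$, let $g(t)=\sum_{j=0}^db_jt^j$ be a real polynomial, and suppose that $|\E_{t\in[M]}e(g(t))|\geq\delta$. Then there is a positive integer $r\leq\delta^{-C_0}$ such that $\|rb_j\|\leq\delta^{-C_0}M^{-j}$ for all $j\in[d]$.
\end{proposition}

Next comes the bound of Erd\H{o}s and Hajnal \cite{eh} for shift graphs.

\begin{lemma}\label{shift}
If $L>\tw_r(k)$ and the $r$-subsets of $[L]$ are $k$-coloured, then there are $i_1<\dots<i_{r+1}$ such that $\{i_1,\dots,i_r\}$ and $\{i_2,\dots,i_{r+1}\}$ have the same colour.
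\end{lemma}
\begin{proof}
The case $r=1$ is the pigeonhole principle. For $r>1$, label each $(r-1)$-set $J$ by the set of colours of $\{i\}\cup J$ with $i<\min J$. By induction there are $i_2<\dots<i_{r+1}$ for which $\{i_2,\dots,i_r\}$ and $\{i_3,\dots,i_{r+1}\}$ have the same label. The colour of $\{i_2,\dots,i_{r+1}\}$ belongs to the second label, hence to the first, and this provides $i_1$.
\end{proof}

The last tool compares translation with averaging over the cells of a tiling.

\begin{lemma}\label{average}
Let an abelian group with Haar measure be tiled by translates of a set $S$ of finite positive measure, with $|S-S|\leq2^d|S|$. Write $\overline g$ for the function obtained by averaging $g$ over each tile. Let $r\in\{1,2\}$. If $\|g-g(\cdot+\tau)\|_r\leq\varepsilon$ for all $\tau\in S-S$, then $\|g-\overline g\|_r\ll\varepsilon$.
\end{lemma}
\begin{proof}
By Jensen's inequality,
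\[ |g(x)-\overline g(x)|^r\leq|S|^{-1}\int_{S-S}|g(x)-g(x+\tau)|^r\,d\tau. \]
Now integrate over $x$.
\end{proof}

\section{Finding a point of the curve in a sumset}\label{sec4}

Let $\alpha>0$ be smaller than a suitable constant, and set
\[ W=\lceil\alpha^{-C_1}\rceil!,\qquad H=2d^2+2, \]
where $C_1$ is a large constant. We work in the ring $\Omega=\Z_W\times\R$, where $\Z_W=\prod_{p\mid W}\Z_p$. If $q$ is a power of $W$, a \emph{$q$-cell} in $\Omega^d$ is a product of $d$ sets of the form $(a+q\Z_W)\times[b/q,(b+1)/q)$ with $a,b\in\Z$. We also put
\[ T_q=\big(q\Z_W\times[-3/q,3/q]\big)^d, \]
which has $6^d$ times the Haar measure of a $q$-cell.

Given $N$, we view $\Z^d$ as a subgroup of $\Omega^d$ by sending the coordinate $x_j$ to $(x_j,x_j/N^j)$. The lattice point $\gamma(z)$ then becomes the value of $\gamma$ at $(z,z/N)\in\Omega$. If $q^2\mid N$, the lattice points in any $q$-cell form a product of progressions of difference $q$ and lengths $N^j/q^2$. For $A\subset\Z^d$ and $\omega\in\Omega^d$, let $f_q^A(\omega)$ be the proportion of lattice points in the $q$-cell of $\omega$ which belong to $A$.

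The following proposition turns approximate solutions into exact ones. It follows the familiar plan of replacing a set by its local densities and controlling the error by Weyl sums; compare \cite{ks} and \cite[Section 4]{gl}.

\begin{proposition}\label{exact}
Let $q>1$ be a power of $W$, let $q'=q^H$, and suppose that $(q')^2\mid N$. Let $\xi,\eta\in\Omega^d$ satisfy $\xi+\eta=2\gamma(\sigma)$, where $\sigma\in\Z_W\times[\frac14,\frac34]$. Let $A\subset\Z^d$, and suppose that
\begin{enumerate}
\item $f_q^A(\eta)\geq\alpha$;
\item $f_{q'}^A(\xi+\tau)\geq\alpha$ for all $\tau\in T_q$ outside a set of relative measure at most $\frac12 6^{-d}\alpha$.
\end{enumerate}
Then for any non-zero linear form $\lambda$ on $\Z^d$ there are $x,y\in A$ and $z\in[N]$ with $x+y=2\gamma(z)$ and $\lambda(x)\neq\lambda(y)$.
\end{proposition}
\begin{proof}
Let $\sigma_\infty$ be the real component of $\sigma$. Choose an integer $a$, congruent modulo $q$ to the other component, with $|a-\sigma_\infty N|\leq q$. Put $M=N/q^3$, and let $z$ range over $a+q[M]$. Then $|z/N-\sigma_\infty|\leq2/q^2$, and in particular $z\in[N]$.

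Let $\mathcal N$ be the number of lattice points in a $q$-cell, let $A'$ be the part of $A$ in the $q$-cell of $\eta$, and define
\[ G(x)=\E_z1_{A'}(2\gamma(z)-x)\qquad(x\in\Z^d). \]
Then $0\leq G\leq1$ and $\sum_xG(x)=|A'|\geq\alpha\mathcal N$. The support of $G$ lies in $\xi+(q\Z_W\times[-2/q,2/q])^d$. Let $U$ be the union of the $q$-cells meeting this set, so that $U\subset\xi+T_q$.

We claim that $G$ is almost constant on $q'$-cells. Put $\delta=\alpha^3$, and let $\tau$ be a difference of two lattice points in one $q'$-cell. Thus $q'\mid\tau_j$ and $|\tau_j|\leq N^j/q'$. Suppose that $\theta\in\R^d$ satisfies $|\E_ze(2\theta\cdot\gamma(z))|\geq\delta$, and write
\[ 2\theta\cdot\gamma(t)=\sum_{j=0}^db_j\Big(\frac{t-a}q\Big)^j. \]
Proposition \ref{weyl} provides $r\leq\delta^{-C_0}$ with $\|rb_j\|\leq\delta^{-C_0}M^{-j}$ for $j\in[d]$. Applying the linear functional $1\mapsto0$, $t^i\mapsto\tau_i$ to the last identity gives
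\[ 2\theta\cdot\tau=\sum_{j=1}^db_jn_j,\qquad n_j=q^{-j}\sum_{i=1}^j\binom ji(-a)^{j-i}\tau_i. \]
Each $n_j$ is a multiple of $W$, and hence of $2r$ if $C_1$ is large. Also $|n_j|\ll q^{2j}M^j/q'\leq M^j/W$. It follows that $\|\theta\cdot\tau\|\ll\delta^{-C_0}/W\leq\delta$. Consequently, for every $\theta$,
\[ |\E_ze(2\theta\cdot\gamma(z))|\,|1-e(\theta\cdot\tau)|\ll\delta. \]
By Parseval's identity, $\|G-G(\cdot+\tau)\|_2\ll\delta\mathcal N^{1/2}$. If $\overline G$ is the average of $G$ over $q'$-cells, Lemma \ref{average} gives $\|G-\overline G\|_2\ll\delta\mathcal N^{1/2}$, which proves the claim.

Both $G$ and $\overline G$ are supported in $U$, so by Cauchy--Schwarz
\[ \sum_{x\in A}G(x)=\sum_{x\in A}\overline G(x)+O(\delta\mathcal N)=\sum_xf_{q'}^A(x)G(x)+O(\delta\mathcal N). \]
By (2), at most $\frac12\alpha\mathcal N$ lattice points of $U$ have $f_{q'}^A<\alpha$. The last sum is therefore at least $\frac12\alpha^2\mathcal N$. Hence for some $z$ there are at least $\frac14\alpha^2\mathcal N$ points $x\in A\cap U$ with $y=2\gamma(z)-x\in A$.

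Those with $\lambda(x)=\lambda(y)$ lie on a hyperplane, which contains a proportion at most $q^2/N\leq1/W$ of the lattice points of any $q$-cell. They number $O(\mathcal N/W)$, so some solution remains.
\end{proof}

\section{Alternating sums along the curve}\label{sec5}

Put $Q_j=W^{H^j}$ and $t_i=Q_{3i}$. We choose random elements $u,h_1,h_2,\dots$ of $\Omega$, all of whose components are independent. In $\Z_W$, the element $u$ is uniform and $h_i$ is uniform on $t_i\Z_W^\times$. In $\R$, the element $u$ has a fixed smooth density supported in $[\frac14,\frac12]$, and $t_ih_i$ has a fixed smooth density supported in $[1,2]$. For $I=\{i_1<\dots<i_r\}$ define
\[ w(I)=\gamma(u)+2\sum_{l=1}^r(-1)^{l-1}\big(\gamma(u+h_{i_l})-\gamma(u)\big)\in\Omega^d. \]
Then
\begin{equation}\label{telescope}
w(I)+w(I\setminus\{i_1\})=2\gamma(u+h_{i_1}).
\end{equation}
When $|I|=d-1$, put $q(I)=Q_{3\max I+1}$. Let $\nu_I$ be the probability measure which is uniform on each $q(I)$-cell and gives that cell the same mass as the law of $w(I)$ does.

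\begin{lemma}\label{forget}
Let $|I|=d-1$ and $i>\max I$. Let $\tau$ be uniform on $T_{Q_{3i+1}}$, independently of $u$ and the $h_j$, and put $w'=w(I\cup\{i\})+\tau$.
\begin{enumerate}
\item With probability $1-O(1/W)$, the points $w(I)$ and $w'$ lie in the same $Q_{3i-1}$-cell.
\item The laws of $w(I)$ and $w'$ are both within $O(1/W)$ of $\nu_I$ in total variation.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $t=t_{\max I}$ and $b=d^2$, so that $q(I)=t^{2b+2}$. Let $\zeta$ be either $0$ or a fixed value of $h_i$, and consider the polynomial map
\[ \Phi(\mathbf v)=w(I)+2(-1)^{d-1}\big(\gamma(u+\zeta)-\gamma(u)\big) \]
in the $d$ variables $\mathbf v=(u,(h_j)_{j\in I})$. This is $w(I)$ in the first case and $w(I\cup\{i\})$ in the second. Let $J$ be its Jacobian matrix.

When $\zeta=0$, the determinant of $J$ is $\pm2^{d-1}d!$ times the Vandermonde determinant of the $d$ points $u$ and $u+h_j$, $j\in I$. Any two of these points are at least $1/t$ apart in $\R$, and at least $|t|_p$ apart in $\Z_p$ for each $p\mid W$. Moreover $2^{d-1}d!$ divides $t$. In general $\det J$ is a fixed integer polynomial in $\mathbf v$ and $\zeta$, and $\zeta$ has real size at most $2t^{-H^3}$ and $p$-adic size at most $|t|_p^{H^3}$. So in both cases, throughout the support of $\mathbf v$,
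\begin{equation}\label{jac}
|\det J|\geq t^{-b}\ \text{ in }\R,\qquad|\det J|_p\geq|t|_p^b\ \text{ for }p\mid W.
\end{equation}
The law of $\Phi(\mathbf v)$ is a product over the components of $\Omega$. We show that each factor is almost invariant under small translations.

Let $p\mid W$. The $p$-adic component of $\mathbf v$ is uniform on a union of balls $\mathbf v_0+t^{b+1}\Z_p^d$. On such a ball, with $J=J(\mathbf v_0)$,
\[ \Phi(\mathbf v_0+t^{b+1}\mathbf y)=\Phi(\mathbf v_0)+t^{b+1}J\big(\mathbf y+t^{b+1}J^{-1}S(\mathbf y)\big), \]
where $S$ is a polynomial map over $\Z_p$. By \eqref{jac} the entries of $t^{b+1}J^{-1}$ lie in $p\Z_p$. The expression in brackets is therefore an isometry of $\Z_p^d$, and so preserves Haar measure. Thus the ball is mapped uniformly onto a coset of $t^{b+1}J\Z_p^d$, a group containing $t^{2b+1}\Z_p^d$. It follows that the $p$-adic factor is exactly invariant under $q(I)\Z_p^d$.

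The real component of $\mathbf v$ has a smooth, compactly supported density $\psi$ with $\|\nabla\psi\|_1\ll t$. On its support, \eqref{jac} shows that $J^{-1}$ and its first derivatives are $O(t^{2b})$. For smooth $F$ with $|F|\leq1$ and any $\rho\in\R^d$, integration by parts gives
\[ \frac{d}{ds}\int F(\Phi+s\rho)\,\psi=-\int F(\Phi+s\rho)\operatorname{div}(\psi J^{-1}\rho)=O(t^{2b+1}|\rho|). \]
Translation by $\rho=O(1/q(I))$ therefore moves the real factor by $O(1/t)$ in total variation.

The laws in question are absolutely continuous by \eqref{jac}. The almost invariance survives averaging over $h_i$ and adding $\tau$. By Lemma \ref{average}, the laws of $w(I)$ and $w'$ are each within $O(1/W)$ of their own averages over $q(I)$-cells. This proves (2) for $w(I)$.

Now $w'-w(I)$ is divisible by $t_i$ in $\Z_W^d$ and is $O(1/t_i)$ in $\R^d$. The two points can lie in different $Q_{3i-1}$-cells only if a real coordinate of $w(I)$ is within $O(1/t_i)$ of $Q_{3i-1}^{-1}\Z$. Since $q(I)\mid Q_{3i-1}$, this event has $\nu_I$-measure $O(Q_{3i-1}/t_i)=O(1/W)$, and (1) follows. By (1), the masses given to the $q(I)$-cells by the two laws differ by $O(1/W)$ in total, which completes the proof of (2).
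\end{proof}

\section{Proof of the upper bound}\label{sec6}

Let $k\geq2$, and suppose that we are given $P$ and a $k$-colouring of $\Z^m$. Write $P(z)=P(0)+\Lambda\gamma(z)$, where $\Lambda:\Z^d\to\Z^m$ is linear, and let $\lambda$ be a non-zero coordinate of $\Lambda$. Give $x\in\Z^d$ the colour of $P(0)+\Lambda x$. It suffices to find $x,y\in\Z^d$ of the same colour with $\lambda(x)\neq\lambda(y)$ and $x+y=2\gamma(z)$, for a suitably small positive $z$.

With $c_1$ a small constant, set
\[ L=\tw_{d-1}(k)+1,\qquad\alpha=\frac{c_1}{kL^d},\qquad n=\lceil\alpha^{-4}\rceil,\qquad N=Q_{3n+2}^2. \]
Then $\log^{(2)}N\ll(kL^d)^4$, and so $N\leq\tw_{d+1}(k^C)$. For $j\leq3n+2$ and a colour $\kappa$ with class $A$, abbreviate $f^A_{Q_j}$ to $f_j^\kappa$. Thus $\sum_\kappa f_j^\kappa=1$. If $I\subset[n]$ has size $d-1$, the functions $f_j^\kappa$ with $j\geq3\max I+1$ form a martingale with respect to $\nu_I$.

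Choose $u,h_1,\dots,h_n$ as in Section \ref{sec5}. Given these, assign to each $(d-1)$-set $I\subset[n]$ a random colour $\kappa(I)$, equal to $\kappa$ with probability $f_{3n+2}^\kappa(w(I))$. Independently, choose a uniformly random $d$-set $\{i_1<\dots<i_d\}\subset[n]$, and put
\[ I=\{i_1,\dots,i_{d-1}\},\qquad I'=\{i_2,\dots,i_d\},\qquad i=i_d. \]
We show that three events can occur together.

\smallskip
\emph{The colours agree: $\kappa(I)=\kappa(I')$.} Whatever colours have been assigned, Lemma \ref{shift} shows that every $L$-subset of $[n]$ contains a $d$-set for which this holds. By averaging, the event has probability at least $L^{-d}$.

\smallskip
\emph{The colours are locally dense:}
\begin{equation}\label{dense}
f_{3i-1}^{\kappa(I)}(w(I))\geq2\alpha\qquad\text{and}\qquad f_{3i+1}^{\kappa(I')}(w(I'))\geq2\alpha.
\end{equation}
Fix the $d$-set. By Lemma \ref{forget} (2) and the martingale property, the first inequality fails with probability
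\[ \sum_\kappa\int_{f_{3i-1}^\kappa<2\alpha}f_{3n+2}^\kappa\,d\nu_I+O(1/W)\leq2k\alpha+O(1/W). \]
The second is treated in the same way, using $q(I')=Q_{3i+1}$. So \eqref{dense} fails with probability $O(k\alpha)$.

\smallskip
\emph{The densities are stable:} for all $\tau\in T_{Q_{3i+1}}$ outside a set of relative measure at most $\frac126^{-d}\alpha$,
\begin{equation}\label{stable}
\max_\kappa\big|f_{3i+2}^\kappa\big(w(I\cup\{i\})+\tau\big)-f_{3i-1}^\kappa(w(I))\big|\leq\alpha.
\end{equation}
To estimate the probability of this, put
\[ \Delta(I,i)=\sum_\kappa\int|f_{3i+2}^\kappa-f_{3i-1}^\kappa|^2\,d\nu_I. \]
Martingale differences are orthogonal, so $\sum_{\max I<i\leq n}\Delta(I,i)\leq1$ for each fixed $I$. The average of $\Delta(I,i)$ over all $d$-sets is therefore at most $\binom n{d-1}/\binom nd\ll1/n$. For a fixed $d$-set and random $u,h_j,\tau$, both parts of Lemma \ref{forget} and Chebyshev's inequality show that \eqref{stable} fails with probability at most $\alpha^{-2}\Delta(I,i)+O(1/W)$. Averaged over the $d$-set, this is $O(\alpha^2)$. By Markov's inequality, the third event fails with probability $O(\alpha)$.

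\smallskip
If $c_1$ is small enough, the two failure probabilities add up to less than $L^{-d}$. Fix an outcome in which all three events occur, and let $A$ be the class of the colour $\kappa(I)=\kappa(I')$. We apply Proposition \ref{exact} with
\[ q=Q_{3i+1},\qquad\xi=w(I\cup\{i\}),\qquad\eta=w(I'),\qquad\sigma=u+h_{i_1}, \]
so that $q'=Q_{3i+2}$. The relation $\xi+\eta=2\gamma(\sigma)$ is \eqref{telescope}. Hypothesis (1) follows from \eqref{dense}, and hypothesis (2) from \eqref{dense} and \eqref{stable}. We obtain $x,y\in A$ and $z\in[N]$ with $x+y=2\gamma(z)$ and $\lambda(x)\neq\lambda(y)$. This finishes the proof of Theorem \ref{main}.

\smallskip
\emph{Remark.} The argument works with $N$ replaced by any multiple of $Q_{3n+2}^2$. The real components of $x$ and $y$ lie within $O(1/W)$ of that of $\gamma(u)$, so $x_j$ and $y_j$ are positive and of order $N^j$. Suppose that every coordinate of $P$ has positive leading coefficient. Taking $N$ large then places both solutions in $\N^m$, so Corollary \ref{qual} holds for colourings of $\N^m$ as well. The case $m=1$ is the theorem of Khalfalah and Szemer\'edi.

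\begin{thebibliography}{99}

\bibitem{bpr} V. Bergelson, H. Pan and S. Rodr\'iguez Mart\'in, \emph{An ergodic approach to equations of the form $x+y=\lfloor\alpha(n)\rfloor$}, arXiv:2609.20727.

\bibitem{cv} R. Cole and U. Vishkin, \emph{Deterministic coin tossing with applications to optimal parallel list ranking}, Inform. and Control \textbf{70} (1986), 32--53.

\bibitem{eff} P. Erd\H{o}s, P. Frankl and Z. F\"uredi, \emph{Families of finite sets in which no set is covered by the union of $r$ others}, Israel J. Math. \textbf{51} (1985), 79--89.

\bibitem{eh} P. Erd\H{o}s and A. Hajnal, \emph{On chromatic number of infinite graphs}, in Theory of Graphs (Tihany, 1966), Academic Press, 1968, 83--98.

\bibitem{ess} P. Erd\H{o}s, A. S\'ark\"ozy and V. T. S\'os, \emph{On a conjecture of Roth and some related problems I}, in Irregularities of Partitions, Algorithms Combin. \textbf{8}, Springer, 1989, 47--59.

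\bibitem{gl} B. Green and S. Lindqvist, \emph{Monochromatic solutions to $x+y=z^2$}, Canad. J. Math. \textbf{71} (2019), 579--605.

\bibitem{gt} B. Green and T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. \textbf{175} (2012), 465--540.

\bibitem{ks} A. Khalfalah and E. Szemer\'edi, \emph{On the number of monochromatic solutions of $x+y=z^2$}, Combin. Probab. Comput. \textbf{15} (2006), 213--227.

\bibitem{linial} N. Linial, \emph{Locality in distributed graph algorithms}, SIAM J. Comput. \textbf{21} (1992), 193--201.

\bibitem{lm} N. Lyall and \'A. Magyar, \emph{Polynomial configurations in difference sets}, J. Number Theory \textbf{129} (2009), 439--450.

\bibitem{sanders} T. Sanders, \emph{On monochromatic solutions to $x-y=z^2$}, arXiv:2008.07297.

\end{thebibliography}

\end{document}
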